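# A short proof of the Živný–Cohen–Jeavons theorem on binary submodular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Živný, Cohen and Jeavons showed that not every submodular function is expressible by binary submodular functions, and they characterised the expressible functions of four variables. Their proof relies on an exhaustive verification and a computer enumeration of extreme rays. We prove the full characterisation by hand. Necessity follows from a two-line formula for a monotone map of the 5-cube. Sufficiency follows from an explicit decomposition that cancels the quartic term.

## 1. The theorem

We identify $x\in\{0,1\}^n$ with the set $\{i:x_i=1\}$ and write $|x|$ for its size. Put
$$\bar x_i=1-x_i,\qquad x_I=\prod_{i\in I}x_i,\qquad \bar x_I=\prod_{i\in I}\bar x_i .$$
Every $f:\{0,1\}^n\to\mathbb R$ has a unique expansion $f=\sum_I a_Ix_I$. It is *submodular* if $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y$.

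**Expressibility.** The sums of submodular functions of at most two variables are exactly the polynomials
$$Q(z)=b_0+\sum_i b_iz_i-\sum_{i<j}w_{ij}z_iz_j,\qquad w_{ij}\ge0. \tag{1}$$
A function $f$ is *expressible* if $f(x)=\min_yQ(x,y)$ for such a $Q$, with any finite number of hidden Boolean variables $y$.

**Multimorphisms.** Let $F:\{0,1\}^m\to\{0,1\}^m$. For a Boolean matrix $M$ with $m$ rows, let $FM$ be the result of applying $F$ to each column. Let $f[M]$ be the sum of the values of $f$ on the rows of $M$. The map $F$ is a *multimorphism* of $f$ if $f[FM]\le f[M]$ for every $m\times n$ Boolean matrix $M$.

We use the following map of $\{0,1\}^5$:
$$
\begin{array}{llllll}
F_{\rm sep}(p,q,r,s,0)=\big(&0,&pqrs,&pq\vee rs,&p\vee q,&r\vee s\ \big),\\[3pt]
F_{\rm sep}(p,q,r,s,1)=\big(&ps,&qr,&(p\vee s)(q\vee r),&p\vee q\vee r\vee s,&1\ \big).
\end{array}\tag{2}
$$
This is the map defined by a table in [1, Figure 2]; see the appendix.

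**Fans.** Let $I_1,\dots,I_h$ be pairwise incomparable sets with union $S$, such that $I_i\cup I_j=S$ whenever $i\ne j$. Their *upper fan* is
$$\varphi(x)=(h-2)\,x_S-\sum_{j=1}^h x_{I_j}.$$
It equals $-2$ if $x\supseteq S$, equals $-1$ if $x$ contains some $I_j$ but not $S$, and equals $0$ otherwise. The function $\varphi(\bar x)$ is a *lower fan*. A *fan* is an upper or a lower fan.

**Theorem** (Živný, Cohen and Jeavons [1]). *For a submodular function $f=\sum_I a_Ix_I$ on $\{0,1\}^4$, the following are equivalent.*

- **(A)** *$f$ is expressible.*
- **(B)** *$F_{\rm sep}$ is a multimorphism of $f$.*
- **(C)** *$f$ satisfies condition Sep: $a_{ij}+a_{kl}+a_{ijk}+a_{ijl}\le0$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$.*
- **(D)** *Up to an additive constant, $f$ is a nonnegative combination of fans on $\{0,1\}^4$.*

*Moreover, some submodular functions on $\{0,1\}^4$ are not expressible.*

This statement combines Theorems 3.8 and 3.14 and Corollary 3.11 of the arXiv version of [1]. The constant in (D) is left implicit there; it is needed because fans are nonpositive. Functions of fewer than four variables are covered by adding dummy variables.

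## 2. Previous work and what is new

Rhys [2] showed that negative monomials are expressible, and Billionnet and Minoux [3] showed that cubic submodular polynomials are. Promislow and Young [4] introduced fans and the function $\theta$ used below, and described the extreme rays of the submodular cone in four variables.

The proof of the theorem in [1] has two computational steps.

1. The tabulated map $F_{\rm sep}$ is shown by exhaustive verification to preserve the number of ones and not to increase Hamming distance.
2. The $16^5$ inequalities in (B) are reduced to 4635 distinct ones, and then to 30. The double description method produces 31 extreme rays, which are identified as fans or sums of fans. Condition (C) is read off from the same 30 inequalities.

Later work builds on the theorem. Ramalingam, Russell, Ladický and Torr [5] reduce the number of hidden variables to two, and Iwamasa [6] studies more general network representations. I know of no earlier proof of the full theorem that avoids a classification of extreme rays.

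Written in terms of function values, Sep becomes inequality (3) below, which is Ingleton's inequality [7]. The extreme rays of the cone of four-element polymatroids satisfying Ingleton's inequalities are known [8, 9]. Quoting that list, or the one in [4], would only move the work of step 2 elsewhere. Maps that do not increase Hamming distance are also used to prove inequalities for undirected minimum cuts [10, 11], including Ingleton's inequality for hypergraphs [12].

**What is new** is a proof that removes both computational steps.

- Formula (2) replaces step 1. We need only that the map is monotone and preserves the number of ones, and both facts can be read from the formula.
- A direct proof of (C) ⇒ (D) replaces step 2. It gives explicit coefficients for the fans and uses no polyhedral theory. It also shows that Sep is needed only when the quartic coefficient is negative.

The map $F_{\rm sep}$ itself, the test matrix in Section 3 and the gadget in Section 5 come from [1]. Lemma 1 is a reformulation of one direction of [1, Theorem 3.6], and Case 1 of Section 4 is the known cubic case. All the facts we need about them are proved below. We show (A) ⇒ (B) ⇒ (C) ⇒ (D) ⇒ (A).

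## 3. Necessity: (A) ⇒ (B) ⇒ (C)

**Lemma 1.** *Suppose $F:\{0,1\}^m\to\{0,1\}^m$ is monotone and $|F(u)|=|u|$ for all $u$. Then $F$ is a multimorphism of every expressible function.*

*Proof.* Monotonicity gives
$$|F(u)\wedge F(v)|\ge|F(u\wedge v)|=|u\wedge v|.$$
For $Q$ as in (1) and a matrix $N$ with columns $u_i$,
$$Q[N]=mb_0+\sum_i b_i|u_i|-\sum_{i<j}w_{ij}|u_i\wedge u_j|.$$
Hence $Q[FN]\le Q[N]$. Now let $f(x)=\min_yQ(x,y)$. Given $M$, form $N$ by appending a minimising $y$ to each row. Then $f[FM]\le Q[FN]\le Q[N]=f[M]$. ∎

**(A) ⇒ (B).** Every entry in (2) is monotone in $p,q,r,s$, and every entry of the first line is at most the entry below it. So $F_{\rm sep}$ is monotone.

By the identity $\alpha\beta+(\alpha\vee\beta)=\alpha+\beta$ for bits, the two lines sum to
$$
\begin{aligned}
pq+rs+(p\vee q)+(r\vee s)&=p+q+r+s,\\
ps+qr+(p\vee s)+(q\vee r)+1&=p+q+r+s+1 .
\end{aligned}
$$
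So Lemma 1 applies. ∎

**(B) ⇒ (C).** By (2),
$$
M=\begin{pmatrix}1&0&1&0\\1&0&0&1\\0&1&0&1\\0&1&1&0\\0&0&1&1\end{pmatrix}
\quad\text{gives}\quad
F_{\rm sep}M=\begin{pmatrix}0&0&1&0\\0&0&0&1\\1&1&0&0\\1&0&1&1\\0&1&1&1\end{pmatrix}.
$$
Writing $13$ for $\{1,3\}$ and so on, we obtain from (B)
$$f(3)+f(4)+f(12)+f(134)+f(234)\le f(13)+f(14)+f(24)+f(23)+f(34).\tag{3}$$
Since $f(X)=\sum_{I\subseteq X}a_I$, the left side minus the right side is $a_{34}+a_{12}+a_{134}+a_{234}$. Permuting the columns of $M$ gives all the inequalities in (C). ∎

**An inexpressible submodular function.** Let $\theta(\emptyset)=\theta(1234)=-1$, let $\theta(12)=1$, and let $\theta=0$ elsewhere.

Submodularity needs checking only for incomparable $X,Y$. For these, $\theta(X)+\theta(Y)\ge0$. The sets $X\cap Y$ and $X\cup Y$ differ in size by at least two, so if one is $12$, the other is $\emptyset$ or $1234$. Hence $\theta(X\cap Y)+\theta(X\cup Y)\le0$, and $\theta$ is submodular.

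For $\theta$, inequality (3) reads $1\le0$. So $\theta$ is not expressible, and neither is any function obtained from it by permuting the variables. ∎

## 4. Sufficiency: (C) ⇒ (D)

Let $V=\{1,2,3,4\}$, and let $\mathcal K$ be the convex cone of functions described in (D). Taking $h=1$ in the definition of a fan shows that $\mathcal K$ contains every $-x_S$ and every $-\bar x_S$. In particular it contains all affine functions, so we may ignore affine terms.

### Coordinates

Write
$$f=a\,x_V-\sum_k t_k\,x_{V\setminus k}-\sum_{\{k,l\}}c_{kl}\,x_{V\setminus kl}+\text{affine},$$
where $c_{kl}=c_{lk}$. For $\{i,j,k,l\}=V$, the second difference of $f$ in $x_i,x_j$ is
$$a\,x_kx_l-t_kx_l-t_lx_k-c_{kl}.$$
Submodularity makes this nonpositive. So for all $k\ne l$,
$$c_{kl}\ge0,\qquad c_{kl}+t_k\ge0,\qquad c_{kl}+t_k+t_l\ge a.\tag{S}$$
Condition (C) becomes
$$c_{ij}+c_{kl}+t_k+t_l\ge0\qquad\text{whenever }\{i,j,k,l\}=V.\tag{Sep}$$

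### The fans we use

Let $U$ be the upper fan of the four triples in $V$. For $\emptyset\ne T\subsetneq V$, define a fan $G_T$ as follows.

- If $|T|=3$, it is the upper fan of the three sets $V\setminus k$ with $k\in T$.
- If $|T|=2$, it is the upper fan of $T$ and the two sets $V\setminus k$ with $k\in T$.
- If $T=\{i\}$, it is the lower fan $G_{V\setminus i}(\bar x)=\bar x_V-\sum_{j\ne i}\bar x_{V\setminus j}$.

The table lists the coordinates of the members of $\mathcal K$ that we need. Here $[P]$ is $1$ if $P$ holds and $0$ otherwise.

| function | $a$ | $t_k$ | $c_{kl}$ |
|---|---|---|---|
| $-x_{V\setminus ij}$ | $0$ | $0$ | $[\{k,l\}=\{i,j\}]$ |
| $-x_{V\setminus i}$ | $0$ | $[k=i]$ | $0$ |
| $-\bar x_{V\setminus i}$ | $0$ | $-[k=i]$ | $[i\in\{k,l\}]$ |
| $-x_V$ | $-1$ | $0$ | $0$ |
| $-\bar x_V$ | $-1$ | $-1$ | $1$ |
| $U$ | $2$ | $1$ | $0$ |
| $G_T$ | $1$ | $[k\in T]$ | $[k\notin T\text{ and }l\notin T]$ |

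Each row follows by expanding the definition. For $T=\{i\}$, the third and fifth rows give $t_k=1-[k\ne i]$ and $c_{kl}=-1+|\{k,l\}\setminus\{i\}|$, which agree with the last row.

### The decomposition

We show that (S) implies $f\in\mathcal K$ when $a\ge0$, and that (S) and (Sep) imply it when $a<0$. Write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

**Case 1: $a=0$.** Since $\max(0,-t_k,-t_l,-t_k-t_l)=t_k^-+t_l^-$, condition (S) is equivalent to
$$c_{kl}\ge t_k^-+t_l^-\qquad\text{for all }k\neq l.\tag{4}$$
By the table, up to affine terms,
$$f=\sum_k t_k^+\,(-x_{V\setminus k})+\sum_k t_k^-\,(-\bar x_{V\setminus k})+\sum_{\{k,l\}}(c_{kl}-t_k^--t_l^-)\,(-x_{V\setminus kl}).$$
All the coefficients are nonnegative, so $f\in\mathcal K$.

In the other two cases we subtract a member of $\mathcal K$ to reach Case 1.

**Case 2: $a<0$.** Let $\beta\ge0$ be the least of $-a$ and the six numbers $c_{ij}$. Subtract
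$$\beta\,(-\bar x_V)+(-a-\beta)\,(-x_V)\in\mathcal K$$
from $f$. The remainder has coordinates $(0,\ t_k+\beta,\ c_{kl}-\beta)$. It satisfies the first inequality of (S) by the choice of $\beta$, and the second is unchanged. The third requires
$$c_{kl}+t_k+t_l+\beta\ge0.$$

- If $\beta=-a$, this is (S) for $f$.
- If $\beta=c_{ij}$ with $\{i,j\}$ disjoint from $\{k,l\}$, this is (Sep).
- Otherwise $\beta=c_{ij}$ with, say, $k\in\{i,j\}$. The left side is then $(c_{ij}+t_k)+(c_{kl}+t_l)$, which is nonnegative by (S).

So Case 1 applies to the remainder.

**Case 3: $a>0$.** Subtracting $\lambda U$ lowers $a$ by $2\lambda$ and lowers each $t_k$ by $\lambda$. This does not affect the first and third inequalities of (S). So (S) still holds after we replace $f$ by $f-\lambda U$, where
$$\lambda=\min\Big(\frac a2,\ \min_{k\ne l}\,(c_{kl}+t_k)\Big)\ge0 .$$
If now $a=0$, Case 1 applies. Otherwise $a>0$ and, after relabelling, $c_{14}+t_1=0$. The first and third inequalities of (S) then give
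$$t_1\le0,\qquad t_4\ge a.$$

Let $\tau_k$ be the point of the interval $[0,a]$ nearest to $t_k$, so that $\tau_1=0$ and $\tau_4=a$. Put $\mu=\min(a,\tau_2+\tau_3)$ and
$$g=(a-\mu)\,G_{4}+(\mu-\tau_3)\,G_{24}+(\mu-\tau_2)\,G_{34}+(\tau_2+\tau_3-\mu)\,G_{234}.$$
The four weights are nonnegative, so $g\in\mathcal K$. By the table, $g$ has quartic coefficient $a$ and $t$-coordinates $(0,\tau_2,\tau_3,a)$. Its $c$-coordinates at $12$, $13$, $23$ are $a-\tau_2$, $a-\tau_3$, $a-\mu$, and the other three are zero. In short, $g$ has coordinates
$$\big(a,\ \tau_k,\ (a-\tau_k-\tau_l)^+\big).$$

Thus $f-g$ has no quartic term. Since $(t_k-\tau_k)^-=t_k^-$, condition (4) for $f-g$ reads
$$c_{kl}-(a-\tau_k-\tau_l)^+\ge t_k^-+t_l^-.\tag{5}$$

- If $\tau_k+\tau_l\ge a$, then (5) says $c_{kl}\ge\max(0,-t_k,-t_l,-t_k-t_l)$. This follows from (S), because $a>0$.
- If $\tau_k+\tau_l<a$, then $\tau_k,\tau_l<a$, so $\tau_k=t_k^+$ and $\tau_l=t_l^+$. Now (5) says $c_{kl}+t_k+t_l\ge a$, which is part of (S).

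So Case 1 applies to $f-g$, and $f\in\mathcal K$. ∎

## 5. Fans are expressible: (D) ⇒ (A)

Expressible functions include the constants. They are closed under minimising over a variable, and under nonnegative combinations (use disjoint sets of hidden variables). They are also closed under $x\mapsto\bar x$, because complementing all the variables in (1) leaves the $w_{ij}$ unchanged. So it suffices to treat an upper fan $\varphi$.

Negative monomials are expressible, since
$$-x_J=\min_{z\in\{0,1\}}z\Big(|J|-1-\sum_{i\in J}x_i\Big).$$

The sets $J_j=S\setminus I_j$ are pairwise disjoint, because $I_i\cup I_j=S$ for $i\neq j$. Let $R=S\setminus\bigcup_jJ_j$, and put
$$L(x)=-2+\sum_{j=1}^h(1-x_{J_j})+2(1-x_R).$$
Then $L=-2$ if $x\supseteq S$, and $L=-1$ if $x$ contains some $I_j$ but not $S$. In all other cases $L\ge0$. Therefore
$$\varphi(x)=\min_{y\in\{0,1\}}yL(x)=\min_{y\in\{0,1\}}\Big(hy-\sum_{j=1}^h y\,x_{J_j}-2y\,x_R\Big).$$
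The last bracket is a linear term plus negative monomials, so $\varphi$ is expressible. This completes the proof of the theorem. ∎

## Appendix: formula (2) and the table in [1]

The proof uses only formula (2). To compare it with [1, Figure 2], number the inputs $(p,q,r,s,e)$ by $16p+8q+4r+2s+e$, which is the order of the columns there. In both descriptions:

- output 1 is $1$ exactly at $19,23,27,31$;
- output 2 is $1$ exactly at $13,15,29,30,31$;
- output 3 is $1$ exactly at $6,7,11,14,15$ and $21,\dots,31$;
- output 4 is $0$ exactly at $0,1,2,4,6$;
- output 5 is $0$ exactly at $0,8,16,24$.

## References

1. S. Živný, D. A. Cohen and P. G. Jeavons, The expressive power of binary submodular functions, *Discrete Applied Mathematics* 157 (2009), 3347–3358. arXiv:0811.1885.
2. J. M. W. Rhys, A selection problem of shared fixed costs and network flows, *Management Science* 17 (1970), 200–207.
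3. A. Billionnet and M. Minoux, Maximizing a supermodular pseudoboolean function: a polynomial algorithm for supermodular cubic functions, *Discrete Applied Mathematics* 12 (1985), 1–11.
4. S. D. Promislow and V. R. Young, Supermodular functions on finite lattices, *Order* 22 (2005), 389–413.
5. S. Ramalingam, C. Russell, L. Ladický and P. H. S. Torr, Efficient minimization of higher order submodular functions using monotonic Boolean functions. arXiv:1109.2304.
6. Y. Iwamasa, On a general framework for network representability in discrete optimization. arXiv:1609.03137.
7. A. W. Ingleton, Representation of matroids, in *Combinatorial Mathematics and its Applications*, Academic Press, 1971, 149–167.
8. F. Matúš and M. Studený, Conditional independences among four random variables I, *Combinatorics, Probability and Computing* 4 (1995), 269–278.
9. D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin, Inequalities for Shannon entropy and Kolmogorov complexity, *Journal of Computer and System Sciences* 60 (2000), 442–464.
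10. N. Bao, S. Nezami, H. Ooguri, B. Stoica, J. Sully and M. Walter, The holographic entropy cone. arXiv:1505.07839.
11. G. Grimaldi, M. Headrick, V. E. Hubeny and P. Shteyner, Combinatorial properties of holographic entropy inequalities. arXiv:2601.09987.
12. N. Bao, N. Cheng, S. Hernández-Cuenca and V. P. Su, The quantum entropy cone of hypergraphs. arXiv:2002.05317.
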